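\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\DeclareMathOperator{\sym}{sym}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Skew}{\mathrm{Skew}}
\newcommand{\GSBD}{\mathrm{GSBD}}
\newcommand{\SBV}{\mathrm{SBV}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Euler-Bernoulli limit of brittle beams by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ginster and Gladbach on the Euler-Bernoulli limit of the linear Griffith energy of a thin rectangle, including their sharp compactness result modulo piecewise rigid motions.

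The only property of $\GSBD$ that enters is one-dimensional slicing. The proof needs neither Korn's inequality nor a compactness theorem for functions with jumps, and it gives uniform convergence outside the exceptional set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A planar beam of length $L>0$ and small thickness $h>0$ occupies the rectangle
\[
\Omega_h:=(0,L)\times(-h/2,h/2).
\]
Its material is described by a toughness $\beta>0$ and an elasticity tensor $\C$ with $\C_{ijkl}=\C_{jikl}=\C_{klij}$ and $F:\C F\ge c|F+F^T|^2$ for all $F\in\R^{2\times2}$, where $c>0$. A displacement $w\in\GSBD^2(\Omega_h)$ with strain $ew$ and jump set $J_w$ has the rescaled Griffith energy
\[
F_h(w):=\frac1{2h^3}\int_{\Omega_h}ew:\C ew\,dx+\frac\beta h\Hm^1(J_w).
\]
To work on a fixed domain, we associate to a measurable $y:\Omega_1\to\R^2$ the map $w(x):=y(x_1,x_2/h)$. We put $E_h(y):=F_h(w)$ if $w\in\GSBD^2(\Omega_h)$, and $E_h(y):=\infty$ otherwise.

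The limit problem is posed on
\[
\calA:=\{y\in\SBV^2(\Omega_1;\R^2): D_2y=0,\ \partial_1y_1=0,\ \partial_1y_2\in\SBV(\Omega_1)\}.
\]
Elements of $\calA$ are functions of $x_1$ alone. If $S_y\subset(0,L)$ is the set of points where $y$ or $y_2'$ jumps, then $\#S_y=\Hm^1(J_y\cup J_{\partial_1y})$. The limit energy is
\[
E_0(y):=\frac a{24}\int_0^L|y_2''|^2\,dx_1+\beta\,\#S_y\qquad\text{for }y\in\calA,
\]
and $E_0:=\infty$ outside $\calA$, with the bending constant
\begin{equation}\label{eq:a}
a:=\min_{\zeta\in\R^2}\begin{pmatrix}1&\zeta_1\\0&\zeta_2\end{pmatrix}:\C\begin{pmatrix}1&\zeta_1\\0&\zeta_2\end{pmatrix}.
\end{equation}
Thus $E_0(y)$ is finite exactly when $(0,L)$ splits into finitely many intervals on each of which $y_1$ is constant and $y_2$ is of class $H^2$.

Ginster and Gladbach \cite{GG} proved that $E_h$ $\Gamma$-converges to $E_0$. They also proved that a sequence of bounded energy is compact once one removes a set of controlled perimeter and subtracts piecewise rigid motions. The number of jumps of these motions is at most the integer part of $\liminf h^{-1}\Hm^1(J_{w_h})$. Their proof starts from the Korn inequality in $\GSBD^2$ of Cagnetti, Chambolle and Scardia \cite{CCS}. It then uses determinant formulas for trusses, the compactness theorems in $\SBV$ and $\mathrm{GSBV}$, and an identification of the limit strain by second differences.

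We obtain both results, with none of these tools, from a single estimate. Outside a set of perimeter $O(h)$, a displacement of bounded energy satisfies
\begin{equation}\label{eq:intro}
w(x)=\bar r(x)+\big(hu(x_1)-x_2\varphi(x_1),\,v(x_1)\big)+O(h^{3/2})
\end{equation}
uniformly. Here $\bar r$ is piecewise rigid with the sharp number of jumps, and $u,\varphi,v$ are bounded in $H^1(0,L)$. Three observations keep the argument short.
\begin{enumerate}[label=(\arabic*)]
\item Crack length and elastic energy can be combined into one measure. A dyadic stopping time for this measure gives both the perimeter bound and the uniform error. The gradient of $w$ is never needed.
\item The component of a rigid motion along a line is an affine function of the slope and the intercept of the line. So two rigid motions that are close in this sense on a fixed fraction of lines are close everywhere. This replaces the trusses.
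\item The motion $\bar r$ can be chosen to close the cracks that sever the beam. Then $u,\varphi,v$ have no jumps, and compactness reduces to weak compactness in $H^1(0,L)$.
\end{enumerate}
The next section describes earlier work and the ideas we take from it.

\section{Beams, fracture, and rigidity}

\subsection{Thin elastic structures}
For linear theories of thin bodies without fracture we refer to \cite{Ciarlet}. The second term in \eqref{eq:intro} is the classical Timoshenko ansatz, in which cross sections move rigidly. The Euler-Bernoulli constraint $\varphi=v'$ appears in the limit. The scheme of fitting a rigid motion on each cell of size $h$ and comparing neighbors goes back to Friesecke, James and M\"uller \cite{FJM}.

\subsection{Brittle beams and plates}
The variational form of Griffith's model is due to Francfort and Marigo \cite{FM}, and its energy space $\GSBD$ to Dal Maso \cite{DM}. Schmidt \cite{Schmidt} derived a brittle beam theory from nonlinear elasticity. Linear brittle plates were treated by Babadjian and Henao \cite{BH} under an $L^\infty$ bound, and by Almi and Tasso \cite{AT} without it. The proof in \cite{AT} also avoids Korn's inequality. It uses lower semicontinuity and approximation in $\GSBD$, and it does not give the compactness statement considered here.

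From \cite{GG} we keep the division of the beam into good and bad cells, the idea of bridging an incomplete crack by segments that avoid it, the interpolation of rigid motions, and the recovery sequence.

\subsection{Rigidity in the presence of small cracks}
Chambolle, Conti and Francfort \cite{CCF} used slicing to prove a Korn-Poincar\'e inequality outside a set of small volume. Lemma \ref{lem:square} is a weak planar form of their result, proved by a simplified version of their method. Inequalities that also control the perimeter of the exceptional set are found in \cite{CFI,Friedrich,CCS}, and versions for thin shells in \cite{Har}.

Dyadic good and bad cubes, with a perimeter bound for the bad ones, appear in \cite{CCI}. Chambolle and Crismale \cite{CC} compare rigid motions along nested good cubes to prove compactness in measure on a fixed domain. Steps 1 and 2 of our main proposition combine these devices with a Calder\'on-Zygmund stopping rule that also sees the elastic energy, as in Lipschitz truncation. Lemma \ref{lem:affine} is a standard tool throughout this literature.

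\section{Notation}

We write $|E|$ for the area of $E\subset\R^2$ and $\partial^*E$ for its reduced boundary in $\R^2$. We put $x^\perp:=(-x_2,x_1)$ and $\sym F:=(F+F^T)/2$. A \emph{rigid motion} is a map $r(x)=b+\alpha x^\perp$ with $b\in\R^2$ and $\alpha\in\R$. It satisfies $(r(p)-r(q))\cdot(p-q)=0$ for all $p,q$. A \emph{piecewise rigid motion} is a map
\[
\bar r(x)=\bar A(x_1)x+\bar b(x_1),
\]
where $\bar A:(0,L)\to\Skew(2)$ and $\bar b:(0,L)\to\R^2$ are piecewise constant with finitely many pieces. Its \emph{breaks} are the points of $J_{\bar A}\cup J_{\bar b}$.

The parameter $h$ tends to $0$ along a sequence, subsequences are not relabeled, and constants $C$ do not depend on $h$. Given $y_h$, we always write $w_h(x):=y_h(x_1,x_2/h)$. If a rectifiable set $\Gamma\subset\R^2$ has normal $\nu$ and $\Gamma^h$ is its image under $x\mapsto(x_1,hx_2)$, the area formula gives
\begin{equation}\label{eq:change}
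\int_\Gamma|(\nu_1,\tfrac1h\nu_2)|\,d\Hm^1=\frac1h\Hm^1(\Gamma^h).
\end{equation}

\section{Main results}

The two theorems below contain Theorems 4.1 and 4.4 of \cite{GG}. Compactness comes first.

\begin{thm}\label{thm:comp}
Let $\sup_hE_h(y_h)<\infty$ and put
\[
M:=\Big\lfloor\liminf_{h\to0}\int_{J_{y_h}}|(\nu_1,\tfrac1h\nu_2)|\,d\Hm^1\Big\rfloor.
\]
Along a subsequence there are $y\in\calA$, sets $\sigma_h\subset\Omega_1$ of finite perimeter, and piecewise constant $\bar A_h:(0,L)\to\Skew(2)$, $\bar b_h:(0,L)\to\R^2$ such that
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle\int_{\Omega_1\setminus\sigma_h}|y_h(x)-\bar A_h(x_1)(x_1,hx_2)^T-\bar b_h(x_1)-y(x)|^2\,dx\to0$;
\item $|\sigma_h|\to0$ and $\displaystyle\sup_h\int_{\partial^*\sigma_h}|(\nu_1,\tfrac1h\nu_2)|\,d\Hm^1<\infty$;
\item $\Hm^1(J_y\cup J_{\partial_1y})\le M$, and $\#(J_{\bar A_h}\cup J_{\bar b_h})\le M$ for every $h$.
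\end{enumerate}
Moreover, one can arrange that $|\sigma_h|\le Ch$, that the integrand in (i) tends to $0$ in $L^\infty(\Omega_1\setminus\sigma_h)$, and that $y=(0,v)$ with $v\in H^2(0,L)$.
\end{thm}

\begin{thm}\label{thm:gamma}
The energies $E_h$ $\Gamma$-converge to $E_0$ in the following sense.
\begin{enumerate}[label=(\roman*)]
\item Every $y\in\calA$ is the limit in $L^\infty(\Omega_1;\R^2)$ of maps $y_h\in\SBV^2(\Omega_1;\R^2)$ with $E_h(y_h)\to E_0(y)$.
\item If $y_h$, $y$, $\sigma_h$, $\bar A_h$, $\bar b_h$ satisfy (i)--(iii) of Theorem \ref{thm:comp}, then $E_0(y)\le\liminf_hE_h(y_h)$.
\item The same inequality holds whenever $y_h\to y$ in measure on $\Omega_1$.
\end{enumerate}
\end{thm}

\begin{rem}
The limit in Theorem \ref{thm:comp} depends on the rigid motions that are subtracted, and our choice removes its jumps. Part (ii) of Theorem \ref{thm:gamma} covers every admissible choice. In part (iii) nothing is subtracted, and the bound on the number of jumps of $y$ is part of the conclusion.
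\end{rem}

\section{The space $\GSBD^2$ and local rigidity}

Let $w\in\GSBD^2(\Omega_h)$, and fix a Borel representative. Then $ew\in L^2$, and $J_w$ is countably rectifiable with $\Hm^1(J_w)<\infty$. We use the following slicing property \cite[Definition 4.2, Theorems 8.1 and 9.1]{DM}. Fix $\xi\in S^1$. On almost every line parallel to $\xi$, the function $w\cdot\xi$ is in $\SBV_{\mathrm{loc}}$, it jumps only at points of $J_w$, and its approximate derivative is $ew\,\xi\cdot\xi$. Hence, for $p$ and $q=p+\tau\xi$ outside a null subset of such a line,
\begin{equation}\label{eq:slice}
(w(q)-w(p))\cdot\xi=\int_0^\tau ew(p+t\xi)\,\xi\cdot\xi\,dt\qquad\text{if }[p,q]\subset\Omega_h\setminus J_w.
\end{equation}
We measure families of lines $z\xi^\perp+\R\xi$ by the Lebesgue measure in $z\in\R$. By the area formula \cite[Theorem 2.71]{AFP}, every Borel set $\Gamma\subset J_w$ satisfies
\begin{equation}\label{eq:count}
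\int_\R\#\big(\Gamma\cap(z\xi^\perp+\R\xi)\big)\,dz\le\Hm^1(\Gamma).
\end{equation}

\begin{lemma}\label{lem:lines}
Let $R\subset\Omega_h$ be an open rectangle, $\xi\in S^1$ and $\delta>0$. On every line parallel to $\xi$ outside a family of measure at most $\Hm^1(J_w\cap R)+\delta$, the essential oscillation of $w\cdot\xi$ within $R$ is at most $\delta^{-1}\|ew\|_{L^1(R)}$.
\end{lemma}

\begin{proof}
Discard the lines that meet $J_w\cap R$, and those along which the integral of $\one_R|ew|$ exceeds $\delta^{-1}\|ew\|_{L^1(R)}$. By \eqref{eq:count} and Markov's inequality these families have measure at most $\Hm^1(J_w\cap R)$ and $\delta$. Apply \eqref{eq:slice} on the remaining lines.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $f:\R^2\to\R$ be affine, $R$ a rectangle and $\kappa\in(0,1]$. If $|f|\le\lambda$ on a subset of $R$ of area at least $\kappa|R|$, then $|f|\le5\lambda/\kappa$ on $R$.
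\end{lemma}

\begin{proof}
We may assume that $R$ is the unit square and $\nabla f\ne0$. The set $\{|f|\le\lambda\}$ is a strip of width $2\lambda/|\nabla f|$, so $\kappa\le2\sqrt2\lambda/|\nabla f|$. Hence $|f|\le\lambda+\sqrt2|\nabla f|\le5\lambda/\kappa$ on $R$.
\end{proof}

On a square with little crack, two well-chosen points determine a rigid motion that fits $w$ on most of the square.

\begin{lemma}\label{lem:square}
Let $\kappa\in(0,1)$ and $\delta:=\kappa^2/300$. Let $Q\subset\Omega_h$ be an open square of side $\ell$ with $\Hm^1(J_w\cap Q)\le\delta\ell$. Then there is a rigid motion $r$ such that
\[
|w-r|\le C(\kappa)\|ew\|_{L^2(Q)}\quad\text{on $Q$ outside a set of area at most }\kappa|Q|.
\]
\end{lemma}

\begin{proof}
The norm $\|ew\|_{L^2(Q)}$ is invariant under dilations of the independent variable, so let $\ell=1$. Put $\lambda:=\delta^{-1}\|ew\|_{L^2(Q)}$, $\rho:=\kappa/5$, and
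\[
B:=\{(p,q)\in Q\times Q:|(w(q)-w(p))\cdot(q-p)|>\lambda|q-p|\}.
\]
For fixed $k\ne0$, Lemma \ref{lem:lines} in the direction of $k$ shows that $\{p:(p,p+k)\in B\}$ has area at most $2\sqrt2\,\delta$. Integrating over $k\in(-1,1)^2$, we find that $B$ has measure at most $12\delta=\rho^2$. So the section $B_p:=\{q:(p,q)\in B\}$ satisfies $|B_p|\le\rho$ for all $p$ outside a set of area $\rho$. Fix such a $p$. Since $2\rho+\pi/16<1$, there is $q\in Q\setminus B_p$ with $|B_q|\le\rho$ and $|q-p|\ge1/4$.

Let $r(x):=w(p)+\alpha(x-p)^\perp$, with $\alpha$ chosen so that $g:=w-r$ is parallel to $q-p$ at the point $q$. Replacing $w$ by $g$ does not change $B$. Since $g(p)=0$ and $q\notin B_p$, we get $|g(q)|\le\lambda$. Therefore every $x\in Q\setminus(B_p\cup B_q)$ satisfies
\[
|g(x)\cdot(x-p)|\le\lambda|x-p|,\qquad|g(x)\cdot(x-q)|\le2\lambda|x-q|.
\]
By Cramer's rule,
\[
|g(x)|\,|\det(x-p,x-q)|\le3\lambda|x-p||x-q|\le6\lambda.
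\]
The determinant has modulus at least $\rho/4$ unless $x$ is within distance $\rho$ of the line through $p$ and $q$. This strip meets $Q$ in area at most $3\rho$. So $|g|\le24\lambda/\rho$ outside a set of area at most $5\rho=\kappa$.
\end{proof}

A crack that is shorter than the thickness of the beam cannot decouple the rigid motions on its two sides. The next lemma takes the place of \cite[Proposition 5.7]{GG} and the appendix of that paper.

\begin{lemma}\label{lem:bridge}
Let $\eta\in(0,1)$ and $2\le n\le N$. Let $R\subset\Omega_h$ be an open rectangle of height $h$ and length $nh$ with $\Hm^1(J_w\cap R)\le(1-\eta)h$, and let $Q,Q'$ be the squares of side $h$ at its two ends. Suppose that $r,r'$ are rigid motions with $|w-r|\le\lambda$ on $Q$ and $|w-r'|\le\lambda$ on $Q'$, in each case outside a set of area at most $\eta h^2/8$. Then
\[
|r-r'|\le C(\eta,N)\big(\lambda+\|ew\|_{L^2(R)}\big)\quad\text{on }R.
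\]
\end{lemma}

\begin{proof}
After dilating and translating, $R=(0,n)\times(0,1)$. For
\[
(s,\theta)\in\Theta:=(0,1-\tfrac\eta4)\times(0,\tfrac\eta{4N})
\]
the segment $\{(t,s+\theta t):0<t<n\}$ lies in $R$ and crosses $Q$ and $Q'$. Write $(r-r')(x)=b+\alpha x^\perp$. Along this segment, $(r-r')\cdot(1,\theta)$ has the constant value
\[
f(s,\theta):=b_1-\alpha s+b_2\theta.
\]

Fix $\theta$, and apply Lemma \ref{lem:lines} with $\xi$ parallel to $(1,\theta)$ and $\delta=\eta/8$. Since $\theta\le\eta/8$, the exceptional lines correspond to a set of $s$ of measure at most $(1+\theta)(1-7\eta/8)\le1-3\eta/4$. Discard also those $s$ for which $|w-r|>\lambda$ almost everywhere on the part of the segment in $Q$, or $|w-r'|>\lambda$ almost everywhere on the part in $Q'$. By Fubini's theorem this removes measure at most $\eta/4$. So a set of $s$ of measure at least $\eta/4$ remains.

For each such $s$ there are points $p\in Q$ and $q\in Q'$ on the segment with
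\[
|w(p)-r(p)|\le\lambda,\quad|w(q)-r'(q)|\le\lambda,\quad|(w(p)-w(q))\cdot\xi|\le\tfrac8\eta\|ew\|_{L^1(R)}.
\]
As $r'(q)\cdot\xi=r'(p)\cdot\xi$, it follows that $|f(s,\theta)|\le C(\lambda+\|ew\|_{L^2(R)})$. This bound therefore holds on a subset of $\Theta$ of area at least $\frac\eta4|\Theta|$. Since $f$ is affine, Lemma \ref{lem:affine} extends it to all of $\Theta$, with a larger constant. This bounds the coefficients $b_1,b_2,\alpha$.
\end{proof}

\section{Proof of compactness}

We first prove \eqref{eq:intro} for a single displacement.

\begin{prop}\label{prop:main}
Let $M\ge0$ be an integer, $\eta\in(0,1/2)$ and $\Lambda>0$. There are $C,h_0>0$, depending only on $M,\eta,\Lambda,L$, with the following property. Suppose that $h<h_0$ and that $w\in\GSBD^2(\Omega_h)$ satisfies
\[
\int_{\Omega_h}|ew|^2\,dx\le\Lambda h^3,\qquad\Hm^1(J_w)\le(M+1)(1-2\eta)h.
\]
Then there are a set $\omega\subset\Omega_h$, a piecewise rigid motion $\bar r$ with at most $M$ breaks, and functions $u,\varphi,v\in H^1(0,L)$ vanishing at $0$, such that
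\begin{enumerate}[label=(\alph*)]
\item $|\omega|\le Ch^2$ and $\Hm^1(\partial^*\omega)\le Ch$;
\item $\|u'\|_{L^2}+\|\varphi'\|_{L^2}+h^{-1}\|v'-\varphi\|_{L^2}\le C$;
\item $\big|w(x)-\bar r(x)-\big(hu(x_1)-x_2\varphi(x_1),\,v(x_1)\big)\big|\le Ch^{3/2}$ for a.e.\ $x\in\Omega_h\setminus\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\kappa:=\eta/8$ and $\delta:=\kappa^2/300$. The measure
\[
\mu(E):=\Hm^1(J_w\cap E)+h^{-2}\int_{E\cap\Omega_h}|ew|^2\,dx
\]
has total mass at most $(M+1+\Lambda)h$.

\smallskip
\emph{Step 1: the exceptional set.}
The \emph{cells} are the squares $[jh,(j+1)h)\times[-h/2,h/2)$ with $0\le j<\lfloor L/h\rfloor$. The \emph{dyadic squares} are the cells and all half-open squares obtained from them by repeated quartering. A dyadic square $Q$ of side $\ell(Q)$ is \emph{good} if $\mu(Q)\le\delta\ell(Q)$, and \emph{bad} otherwise.

Let $\omega$ consist of the points of $\Omega_h$ that lie in a bad square or in no cell. The maximal bad squares are disjoint, so their sides add up to at most $\mu(\Omega_h)/\delta\le Ch$. The part of $\Omega_h$ not covered by cells is a rectangle with sides at most $h$. Subadditivity of area and perimeter gives (a).

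\smallskip
\emph{Step 2: a uniform estimate outside $\omega$.}
For each good square $Q$, Lemma \ref{lem:square} provides a rigid motion $r_Q$ with
\begin{equation}\label{eq:fit}
|w-r_Q|\le C\|ew\|_{L^2(Q)}\le Ch\sqrt{\ell(Q)}
\end{equation}
on $Q$ outside a set of area $\kappa|Q|$.

Let $x\in\Omega_h\setminus\omega$, and let $P_k$ be the dyadic square of side $2^{-k}h$ containing $x$. All $P_k$ are good. The estimates \eqref{eq:fit} for $P_k$ and $P_{k+1}$ hold simultaneously on a fraction $1-5\kappa\ge1/2$ of $P_{k+1}$. Lemma \ref{lem:affine}, applied to each component, gives
\[
|r_{P_k}(x)-r_{P_{k+1}}(x)|\le C2^{-k/2}h^{3/2}.
\]
Suppose that $w$ is approximately continuous at $x$, which is true for almost every $x$. Given $\varepsilon>0$, we then have $|r_{P_k}-w(x)|\le\varepsilon$ on half of $P_k$ for all large $k$. So $r_{P_k}(x)\to w(x)$, again by Lemma \ref{lem:affine}. Summing over $k$ yields
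\begin{equation}\label{eq:uniform}
|w-r_Q|\le Ch^{3/2}\quad\text{a.e.\ in $Q\setminus\omega$, for every good cell }Q.
\end{equation}

\smallskip
\emph{Step 3: counting the breaks.}
The number of bad cells is at most $N-2$, where $N:=\lfloor(M+1+\Lambda)/\delta\rfloor+2$. Put $h_0:=L/N$, so that at least two cells are good. List the good cells from left to right as $Q_1,\dots,Q_m$, with left ends $t_1<\dots<t_m$, and write $r_i:=r_{Q_i}$. For $i<m$ let
\[
R_i:=(t_i,t_{i+1}+h)\times(-h/2,h/2),\qquad\varepsilon_i:=\|ew\|_{L^2(R_i)}.
\]
Each $R_i$ has length at most $Nh$, and no point lies in more than two of them. In particular $\sum_i\varepsilon_i^2\le2\Lambda h^3$.

Call $i$ \emph{broken} if $\Hm^1(J_w\cap R_i)>(1-\eta)h$. In that case the cells strictly between $Q_i$ and $Q_{i+1}$ contain a part of $J_w$ of length greater than $(1-\eta-2\delta)h\ge(1-2\eta)h$. These parts are disjoint for different $i$, so at most $M$ indices are broken. For every other index, Lemma \ref{lem:bridge} and \eqref{eq:fit} give $|r_{i+1}-r_i|\le C\varepsilon_i$ on $R_i$.

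\smallskip
\emph{Step 4: closing the cracks.}
Define rigid motions by $\bar r_1:=r_1$ and
\[
\bar r_{i+1}:=\begin{cases}\bar r_i+r_{i+1}-r_i&\text{if $i$ is broken},\\ \bar r_i&\text{otherwise}.\end{cases}
\]
Let $\bar r:=\bar r_i$ for $t_i\le x_1<t_{i+1}$, extended by $\bar r_1$ to the left and by $\bar r_m$ to the right. It has at most $M$ breaks. The rigid motions $d_i:=r_i-\bar r_i$ satisfy $d_1=0$, and $d_{i+1}=d_i$ if $i$ is broken. Hence, for \emph{every} $i<m$,
\begin{equation}\label{eq:increments}
|d_{i+1}-d_i|\le C\varepsilon_i\le Ch^{3/2}\quad\text{on }R_i.
\end{equation}
We interpolate by setting
\[
d(x):=d_i(x)+\frac{x_1-t_i}{t_{i+1}-t_i}\big(d_{i+1}(x)-d_i(x)\big)\qquad\text{for }t_i\le x_1\le t_{i+1},
\]
with $d:=0$ for $x_1\le t_1$ and $d:=d_m$ for $x_1\ge t_m$. The $d_i$ are rigid and the weights depend only on $x_1$. Therefore
\[
d(x)=\big(hu(x_1)-x_2\varphi(x_1),\,v(x_1)\big)
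\]
with Lipschitz functions $u,\varphi,v$ that vanish at $0$. On $Q_i$ we have $w-\bar r-d=(w-r_i)+(d_i-d)$, so (c) follows from \eqref{eq:uniform} and \eqref{eq:increments}.

Finally, $ed=\sym\big((d_{i+1}-d_i)\otimes e_1\big)/(t_{i+1}-t_i)$ for $t_i<x_1<t_{i+1}$. Thus $|ed|\le C\varepsilon_i/h$ on this set, whose area is at most $Nh^2$. Outside these sets $ed=0$. Consequently
\[
\int_0^L\Big(h^3|u'|^2+\frac{h^3}{12}|\varphi'|^2+\frac h2|v'-\varphi|^2\Big)dx_1=\int_{\Omega_h}|ed|^2\,dx\le C\sum_i\varepsilon_i^2\le Ch^3,
\]
which is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
By \eqref{eq:change} we can pass to a subsequence along which $h^{-1}\Hm^1(J_{w_h})$ converges to the lower limit in the definition of $M$. This number is less than $M+1$. So Proposition \ref{prop:main} applies to $w_h$ for all small $h$, with fixed $\eta$ and $\Lambda$. We discard the other values of $h$ and obtain $\omega_h,\bar r_h,u_h,\varphi_h,v_h$. Write $\bar r_h(x)=\bar A_h(x_1)x+\bar b_h(x_1)$ and $\sigma_h:=\{x:(x_1,hx_2)\in\omega_h\}$. By (a) and \eqref{eq:change}, (ii) holds and $|\sigma_h|\le Ch$.

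By (b), the functions $u_h,\varphi_h,v_h$ are bounded in $H^1(0,L)$. Along a further subsequence,
\begin{equation}\label{eq:limits}
(u_h,\varphi_h,v_h)\to(u,\varphi,v)\quad\text{uniformly and weakly in }H^1(0,L).
\end{equation}
Also by (b), $v'=\varphi$. Hence $v\in H^2(0,L)$ and $y:=(0,v)\in\calA$. Estimate (c) now reads
\begin{equation}\label{eq:expansion}
y_h(x)-\bar r_h(x_1,hx_2)=\big(hu_h(x_1)-hx_2\varphi_h(x_1),\,v_h(x_1)\big)+O(h^{3/2})\quad\text{a.e.\ in }\Omega_1\setminus\sigma_h.
\end{equation}
The right-hand side tends to $y$ uniformly, which gives (i). Since $S_y=\emptyset$ and $\bar r_h$ has at most $M$ breaks, (iii) holds as well.
\end{proof}

\section{The lower bound}

The error in \eqref{eq:expansion} is small enough that the bending strain can be read off from one difference quotient.

\begin{prop}\label{prop:bending}
Along the subsequence and for the function $v$ constructed in the proof of Theorem \ref{thm:comp},
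\[
\liminf_{h\to0}\frac1{2h^3}\int_{\Omega_h}ew_h:\C ew_h\,dx\ge\frac a{24}\int_0^L|v''|^2\,dx_1.
\]
\end{prop}

\begin{proof}
Put $W_h(x):=h^{-1}(ew_h)_{11}(x_1,hx_2)$ on $\Omega_1$. By \eqref{eq:a} and the symmetries of $\C$, every symmetric matrix $F$ satisfies $F:\C F\ge aF_{11}^2$. So the elastic energy is at least $\frac a2\|W_h\|_{L^2(\Omega_1)}^2$.

Let $\tau:=h^{1/4}$. For $f\in L^2(\Omega_1)$, extended by zero, define
\[
K_hf(x):=\frac1\tau\int_0^\tau f(x+te_1)\,dt.
\]
These operators on $L^2(\Omega_1)$ have norm at most $1$, and their adjoints converge strongly to the identity.

Let $G_h$ be the set of $x$ such that $x$ and $x+\tau e_1$ lie in $\Omega_1\setminus\sigma_h$, the interval $[x_1,x_1+\tau]$ contains no break of $\bar r_h$, and the segment $[x_1,x_1+\tau]\times\{hx_2\}$ misses $J_{w_h}$. By \eqref{eq:count},
\[
|\Omega_1\setminus G_h|\le\tau+2|\sigma_h|+M\tau+\tau h^{-1}\Hm^1(J_{w_h})\to0.
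\]
The first component of a rigid motion is constant on horizontal lines. Hence \eqref{eq:slice} and \eqref{eq:expansion} give, almost everywhere in $G_h$,
\[
K_hW_h(x)=\frac{(y_h)_1(x+\tau e_1)-(y_h)_1(x)}{h\tau}=K_h(u_h'-x_2\varphi_h')(x)+O(h^{1/4}).
\]
By \eqref{eq:limits}, $u_h'-x_2\varphi_h'\rightharpoonup u'-x_2v''$ in $L^2(\Omega_1)$. Moreover $K_h^*(\one_{G_h}g)\to g$ strongly for every $g\in L^2(\Omega_1)$. It follows that $\one_{G_h}K_hW_h\rightharpoonup u'-x_2v''$. Since $\|\one_{G_h}K_hW_h\|_{L^2}\le\|W_h\|_{L^2}$, we conclude that
\[
\liminf_{h\to0}\|W_h\|_{L^2(\Omega_1)}^2\ge\int_{\Omega_1}|u'-x_2v''|^2\,dx\ge\frac1{12}\int_0^L|v''|^2\,dx_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma} (ii) and (iii)]
We may pass to a subsequence along which $E_h(y_h)$ is bounded and converges to its lower limit. In both cases there are piecewise rigid motions $\hat r_h$, with a bounded number of breaks, such that $y_h-\hat r_h(x_1,hx_2)\to y$ in measure. In case (iii) we take $\hat r_h=0$.

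Apply the construction in the proof of Theorem \ref{thm:comp} to this subsequence. It yields $\bar r_h$ and $v$, and an integer $M\le\liminf_hh^{-1}\Hm^1(J_{w_h})$ that bounds the number of breaks of $\bar r_h$. Then
\[
\rho_h(x):=(\bar r_h-\hat r_h)(x_1,hx_2)\to y-(0,v)\quad\text{in measure}.
\]
Along a further subsequence, the breaks of $\bar r_h-\hat r_h$ accumulate only on a finite set $S\subset[0,L]$. In case (iii) we can take $\#S\le M$.

Let $I$ be a component of $(0,L)\setminus S$ and $I'\subset I$ a compact interval. For small $h$ and $x_1\in I'$,
\[
\rho_h(x)=(b_{h,1}-h\alpha_hx_2,\ b_{h,2}+\alpha_hx_1)
\]
with constants $b_h$ and $\alpha_h$. By Lemma \ref{lem:affine}, affine functions that form a Cauchy sequence in measure on a rectangle converge uniformly there. So $b_h$ and $\alpha_h$ converge, and $h\alpha_h\to0$. Exhausting $I$, we see that $y-(0,v)$ has the form $(b_1,b_2+\alpha x_1)$ on $I\times(-1/2,1/2)$. Thus $y\in\calA$, $y_2''=v''$ almost everywhere, and $S_y\subset S$.

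It follows that $\#S_y\le\liminf_hh^{-1}\Hm^1(J_{w_h})$. In case (ii) this is part of the hypothesis, and in case (iii) it follows from $\#S\le M$. Multiplying by $\beta$ and adding Proposition \ref{prop:bending} completes the proof.
\end{proof}

\section{The upper bound}

We use the ansatz of \cite{GG}, with an explicit smoothing scale.

\begin{proof}[Proof of Theorem \ref{thm:gamma} (i)]
If $E_0(y)=\infty$, then $y_h:=y$ has the required properties by part (iii). Assume $E_0(y)<\infty$, so that $S_y$ is finite, $y_2''\in L^2$ and $y_2'\in L^\infty$. Extend $-y_2''$ by zero and mollify it at scale $\sqrt h$. The resulting smooth functions $g_h$ satisfy
\[
g_h\to-y_2''\ \text{in }L^2(0,L),\qquad\|g_h'\|_{L^2}\le Ch^{-1/2},\qquad\|g_h\|_{L^\infty}\le Ch^{-1/4}.
\]
With a minimizer $\zeta$ in \eqref{eq:a}, define
\[
y_h(x):=\big(y_1(x_1)-hx_2y_2'(x_1),\,y_2(x_1)\big)+\tfrac12h^2x_2^2g_h(x_1)\zeta.
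\]
Then $y_h\in\SBV^2(\Omega_1;\R^2)$ and $y_h\to y$ in $L^\infty$. At $t\in S_y$, the jump of $w_h$ is $([y_1]-x_2[y_2'],[y_2])$, which vanishes for at most one value of $x_2$. There are no other jumps, so $\Hm^1(J_{w_h})=h\,\#S_y$. The strain is
\[
\frac1hew_h(x_1,hx_2)=x_2\sym\begin{pmatrix}-y_2''&\zeta_1g_h\\0&\zeta_2g_h\end{pmatrix}+\frac h2x_2^2g_h'\sym(\zeta\otimes e_1).
\]
It converges strongly in $L^2(\Omega_1)$ to $-x_2y_2''\sym\left(\begin{smallmatrix}1&\zeta_1\\0&\zeta_2\end{smallmatrix}\right)$. Therefore
\[
E_h(y_h)\to\frac a2\int_{\Omega_1}x_2^2|y_2''|^2\,dx+\beta\,\#S_y=E_0(y).\qedhere
\]
\end{proof}

\section{Discussion}

The Korn inequality of \cite{CCS} bounds the full gradient, at the optimal exponent, outside a set whose perimeter is controlled by the crack alone. The beam problem asks for less. It concerns only the displacement, and it allows an exceptional set of perimeter $O(h)$ even when there is no crack. We can therefore also discard the squares where the elastic energy concentrates. On the remaining squares the errors decay geometrically from one scale to the next, so the elementary Lemma \ref{lem:square} suffices.

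In exchange, we do not recover the auxiliary $L^2$ estimate for $\nabla w_h$ in \cite[Proposition 6.1]{GG}, which is not part of either main theorem. We obtain instead the uniform estimate \eqref{eq:expansion}, in which the rotation $\varphi_h$ of the cross sections is visible in the displacement itself.

\end{document}
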